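# CLOSED TIMELIKE GEODESICS IN TIME-PERIODIC SPACETIMES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a compact, totally vicious spacetime fibred by spacelike hypersurfaces must contain infinitely many closed timelike geodesics. The answer is negative: for every $n\ge2$ there is a $C^2$-open set of such metrics on $S^1\times S^n$ with exactly two. In dimension at most four, the bundles over the circle with fibre $S^2$ or $S^3$ are the only manifolds on which the number can be finite. We also prove that the answer is positive, for every spatial topology, when the time coordinate lines are timelike.

## 1. Introduction

In a spatially closed universe whose gravitational field is periodic in time, the periodic motions of freely falling massive particles are the closed timelike geodesics of a compact quotient spacetime. Tipler [Ti] proved that there is always at least one. Further existence results are due to Galloway [Ga] and Sánchez [Sa], and Flores, Javaloyes and Piccione [FJP] found two in every compact stationary spacetime.

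In the neighbouring variational problems there are infinitely many solutions.

- A time-periodic Tonelli Lagrangian with complete flow on a closed manifold has infinitely many periodic orbits. This is the Lagrangian Conley conjecture, proved in increasing generality in [Lo, Lu, Ma].
- Every Riemannian metric on $S^1\times S^n$ has infinitely many closed geodesics [BH].
- The same is now known for closed Riemannian manifolds of dimension at least two with finite fundamental group [OAI, CDZ, W]. Katok's Finsler spheres [Ka] have only finitely many, but a generic perturbation restores infinitude [RT].

We study the corresponding Lorentzian question. Horizons can confine all closed timelike curves to a few small regions, so we consider spacetimes without them.

All metrics are smooth and time oriented. Curves are piecewise smooth, and causal curves are future pointing. Two closed geodesics are *distinct* if their images differ.

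**Definition 1.1.** A closed connected Lorentzian manifold $(M,g)$ of dimension $n+1\ge2$ is of *class A* if:

1. there is a smooth map $\theta:M\to\mathbb R/\mathbb Z$, with connected fibres, such that $d\theta>0$ on future pointing causal vectors;
2. $M$ is *totally vicious*, that is, every event lies on a closed timelike curve.

The name is due to Suhr, who gives equivalent definitions in [Su]. The map $\theta$ is a fibration with spacelike fibre $\Sigma=\theta^{-1}(0)$. The *degree* of a closed curve is the integral of $d\theta$ along it. Under condition 2 the open sets $I^+(x)\cap I^-(x)$ partition $M$, so any two events are joined by a timelike curve.

**Problem.** *Does every class A spacetime contain infinitely many closed timelike geodesics?*

This is the multiplicity question left by Tipler's theorem, and the analogue of the Conley conjecture for proper time. We have not seen it stated as a formal conjecture, and we know of no earlier answer, even for generic metrics on $S^1\times S^n$. Our main result is a counterexample which, unlike Katok's, survives perturbation.

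**Theorem 1.2.** *Let $n\ge 2$, and let $M$ be either $S^1\times S^n$ or the mapping torus of a reflection of $S^n$. There is a nonempty $C^2$-open set of Lorentzian metrics on $M$, each of which:*

1. *is of class A;*
2. *has exactly two closed timelike geodesics;*
3. *has no periodic lightlike geodesic.*

In item 3, periodicity refers to an affine parameter. The spatial topology matters, as the next result shows.

**Theorem 1.3.** *Let $(M,g)$ be of class A. If $\pi_1(\Sigma)$ has a proper subgroup of finite index, then there are infinitely many closed timelike geodesics.*

Together, the two theorems determine the exceptional manifolds up to the physical dimension.

**Corollary 1.4.** *A closed manifold of dimension at most four carries a class A metric with finitely many closed timelike geodesics if and only if it is an $S^2$-bundle or an $S^3$-bundle over the circle.*

No topological assumption is needed when the spacetime is filled by periodic observers.

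**Theorem 1.5.** *Let $\Sigma$ be a closed connected manifold of positive dimension. Let $g$ be a Lorentzian metric on $(\mathbb R/\mathbb Z)\times\Sigma$ such that the slices $\{t\}\times\Sigma$ are spacelike and $\partial_t$ is timelike. Then $g$ has infinitely many closed timelike geodesics.*

Here $\partial_t$ need not be a Killing field, and neither completeness nor nondegeneracy is assumed.

**Remark 1.6.** We do not classify the exceptional manifolds in dimension five or more. We also do not know whether a class A spacetime can have exactly one closed timelike geodesic.

Theorem 1.2 is proved in Sections 2 and 3, by means of an explicit function that increases along timelike geodesics. Sections 4 and 5 are independent of these and contain the positive results. They adapt arguments of Bangert [Ba] and Bangert–Hingston [BH] to a functional that degenerates at the light cone.

## 2. A spacetime with two closed timelike geodesics

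A Lorentzian metric on $\mathbb R\times\Sigma$ with spacelike slices can be written uniquely as
$$g=N^2\big(-dt^2+h(dy-W\,dt,\;dy-W\,dt)\big).\tag{2.1}$$
Here $N$ is a positive function, $h$ is a Riemannian metric and $W$ is a vector field on $\Sigma$, all possibly depending on $t$. A curve $(t,y(t))$ is timelike exactly when $|\dot y-W|_h<1$. One may think of $W$ as a wind, which is allowed to be faster than light (cf. [CJS]).

Up to parameterization, the timelike geodesics are the extremals of the Lagrangian $-N\sqrt{1-|\dot y-W|_h^2}$. Its Legendre transform is
$$H(t,y,p)=p(W)+\sqrt{N^2+|p|_h^2},\tag{2.2}$$
and the momentum $p$ is the restriction to $T\Sigma$ of $g(u,\cdot)$, where $u$ is the unit tangent. Thus the timelike geodesics correspond to the solutions of
$$\dot y=\partial_pH,\qquad \dot p=-\partial_yH .$$

Write $S^n=\mathbb R^n\cup\{\infty\}$, with coordinate $\xi$, and put $r=|\xi|$. Norms and scalar products without a subscript are Euclidean. Set
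$$\kappa=\frac1{100},\qquad A=\operatorname{diag}(1,-1,\dots,-1),\qquad \phi=\frac{r^2-1}{r^2+1}.$$
Choose a smooth function $\beta:[0,\infty[\,\to[0,1]$ with compact support such that
$$\beta=1\ \text{ on }[0,2],\qquad |r\beta'(r)|\le\kappa^3 .\tag{2.3}$$
This is possible because $\int_2^\infty dr/r$ diverges. Let $g_0$ be the metric (2.1) with
$$h=\frac{|d\xi|^2}{\kappa^2(1+r^2)^2},\qquad W=\beta(r)A\xi,\qquad N^2=1+\kappa^2(1+\phi).\tag{2.4}$$
These data extend smoothly to $S^n$: the metric $h$ is round, $\phi$ is a height function, and $W$ vanishes near $\infty$.

Let $\rho$ be either the identity or the reflection in the hyperplane $\xi_1=0$. Then $g_0$ descends to
$$M=(\mathbb R\times S^n)\big/\big((t,\xi)\sim(t+1,\rho\xi)\big).$$

**Lemma 2.1.** *The metric $g_0$, and every metric sufficiently $C^0$-close to it, is of class A.*

**Proof.** Condition 1 holds with $\theta=t \bmod 1$, and it is $C^0$-open.

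On the cap $B=\{r\ge200\}\cup\{\infty\}$ we have $|W|_h<1/2$. Hence every curve in $B$ with $h$-speed at most $1/2$ is timelike, and one can travel between any two points of $B$ in any sufficiently long time.

The integral curves of $W$ are also timelike, and $\beta>0$ on $[0,200]$ by (2.3). An integral curve starting outside $B$ therefore reaches $B$ in the future if $\xi_1\ne0$, and in the past if $\xi_2\neq0$. This is where $n\ge2$ is used.

The chronological future and past of an event are nonempty and open, so both meet $\mathbb R\times B$. Every event thus lies on a timelike curve with both ends over $B$. Close this curve up inside $B$ so that its total duration is an even integer. This gives a closed timelike curve in $M$.

Moving such a curve by diffeomorphisms near the identity, we obtain a compact family of closed timelike curves covering a neighbourhood of the given event. Finitely many such families cover $M$, and they remain timelike for nearby metrics. $\square$

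We now introduce the increasing function. Put
$$q=\kappa p,\qquad e=\sqrt{1+|q|^2},\qquad Q(q)=-\frac{\langle Aq,q\rangle}{e},$$
and define
$$G(\xi,p)=-\langle p,\xi\rangle+2Q(q).\tag{2.5}$$
The first term generates the dilations, which commute with the linear field $A\xi$. Up to a small error, it increases over the hemisphere centred at $\infty$. The second term uses the saddle of $W$ to compensate on the other hemisphere. Indefinite quadratic forms of this kind are a standard tool in hyperbolic dynamics (cf. [Le]).

In the chart $x=\xi/r^2$ we have
$$\xi\cdot\partial_\xi=-x\cdot\partial_x,\qquad \partial_{\xi_i}=|x|^2\partial_{x_i}-2x_i\,x\cdot\partial_x .$$
So $\langle p,\xi\rangle$ and the components $p_i$ are the momenta of smooth vector fields on $S^n$. In particular, $G$ is smooth on all of $T^*S^n$.

We shall use the notation
$$\sigma=\frac{2r}{1+r^2},\qquad s=\kappa\sigma,\qquad P=|p|_h=(1+r^2)|q|,$$
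$$E=\sqrt{N^2+P^2},\qquad D=\frac{s^2+P^2}{E}.$$
The function $D$ is smooth on $T^*S^n$. It vanishes only at the zero covectors $o_-$ and $o_+$ over $0$ and $\infty$, and its Hessian there is positive definite.

**Proposition 2.2.** *Along the Hamiltonian flow associated with $g_0$,*
$$\dot G\ge D/4 .\tag{2.6}$$

**Proof.** By continuity it suffices to work over $\mathbb R^n$, where
$$H=\beta\langle p,A\xi\rangle+E .$$
We have $1\le N\le2$, $|q|\le P$ and $\sigma\le1$. It follows that
$$e\le E\le2+P,\qquad sP\le2D,\qquad \frac{|q|^2}{e}\le\frac{P^2}{\sqrt{1+P^2}}\le2D .\tag{2.7}$$
For the middle inequality, note that $sPE\le2sP+P^2\le2(s^2+P^2)$.

*The first term.* We have $r\phi'=\sigma^2$ and $\xi\cdot\partial_\xi P^2=2(1+\phi)P^2$. Therefore
$$-\frac d{dt}\langle p,\xi\rangle=\xi\cdot\partial_\xi H-p\cdot\partial_pH
=\frac{s^2/2+\phi P^2}{E}+r\beta'\langle p,A\xi\rangle .$$
By (2.3) and (2.7), the last summand has modulus at most
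$$\kappa^3r|p|=\frac\kappa2\,sP\le\kappa D .$$
Hence
$$-\frac d{dt}\langle p,\xi\rangle\ \ge\ \frac{s^2/2+\phi P^2}{E}-\kappa D .\tag{2.8}$$

*The second term.* The gradient of $Q$ is
$$\nabla Q=-\frac{2Aq}{e}+\frac{\langle Aq,q\rangle\, q}{e^3}.$$
Since $A$ is symmetric and $A^2=I$, we obtain
$$|\nabla Q|\le\frac{3|q|}{e},\qquad 
\langle\nabla Q,-Aq\rangle=\frac{2|q|^2}{e}-\frac{\langle Aq,q\rangle^2}{e^3}\ge\frac{|q|^2}{e}.\tag{2.9}$$

Hamilton's equations give $\dot q=-\beta Aq+R$, with
$$R=-\beta'\langle q,A\xi\rangle\frac\xi r-\kappa\,\partial_\xi E .$$
Now $\phi'\le2\sigma$ and $\partial_rP^2=2\sigma P^2$. Thus
$$|\partial_\xi E|\le\frac{\sigma(\kappa^2+P^2)}{E}\le\frac{\kappa s+P^2}{E},
\qquad
|R|\le\kappa^3|q|+\frac{\kappa^2s+\kappa P^2}{E}.$$
Using (2.7), (2.9) and $|q|/e\le\min\{1,P\}$, we find
$$|\nabla Q|\,|R|\le 3\kappa^3\frac{|q|^2}{e}+3\kappa^2\frac{sP}{E}+3\kappa\frac{P^2}{E}
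\le\Big(6\kappa^3+\frac32\kappa^2+3\kappa\Big)D\le4\kappa D .$$
Put $v=(1+r^2)^{-1}$, so that $|q|=vP$. Since $e\le E$,
$$\dot Q\ \ge\ \frac{\beta v^2P^2}{E}-4\kappa D .\tag{2.10}$$

*Conclusion.* From (2.8) and (2.10),
$$\dot G\ \ge\ \frac{s^2/2+(\phi+2\beta v^2)P^2}{E}-9\kappa D .$$
If $r\ge2$, then $\phi\ge3/5$. If $r\le2$, then $\beta=1$, and since $\phi=1-2v$,
$$\phi+2\beta v^2=\frac12+2\Big(v-\frac12\Big)^2\ge\frac12 .$$
In both cases $\dot G\ge(1/2-9\kappa)D\ge D/4$. $\square$

The points $o_\pm$ are equilibria, since $W$ and $dN$ vanish at the two poles. By (2.6) they are the only periodic solutions. Hence $g_0$ has exactly two closed timelike geodesics.

## 3. Stability of the example

In this section we prove Theorem 1.2. The phase space is not compact, so the perturbation has to be controlled at large momenta as well as near $o_\pm$.

Let $g$ be a metric on $M$ close to $g_0$. Its lift to $\mathbb R\times S^n$ has period $2$ in $t$. Denote by $H^g$ its Hamiltonian (2.2) and by $X^g_t$ the Hamiltonian vector field. The letters $H$ and $X$ refer to $g_0$. The symbol $o(1)$ stands for a quantity tending to zero, uniformly in the other variables, as $g\to g_0$ in $C^2$.

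**Proposition 3.1.** *If $g$ is sufficiently $C^2$-close to $g_0$, then $X^g$ has $2$-periodic solutions $z_\pm(t)$ close to $o_\pm$. Moreover there is a smooth function $G^g$ on $(\mathbb R/2\mathbb Z)\times T^*S^n$ whose derivative along $\partial_t+X^g_t$ satisfies:*

*(a) $\dot G^g\ge0$, with equality only on the graphs of $z_+$ and $z_-$;*

*(b) on $\{P\ge1\}$, $G^g=G$ and $\dot G^g\ge P/24$.*

**Proof.** Use local coordinates $w$ on $T^*S^n$ centred at $o_\pm$. We have $dG(0)=0$, and by (2.6)
$$dG(w)[X(w)]\ge c|w|^2\tag{3.1}$$
near $0$, for some $c>0$. Let $J=dX(0)$, and let $S$ be the Hessian of $G$ at $0$. Then $\langle Sw,Jw\rangle\ge c|w|^2$. So $\langle Sw,w\rangle$ increases strictly along every nonzero solution of $\dot w=Jw$, and $\exp(2J)-I$ is invertible.

The field $X^g_t$ tends to $X$ in $C^1$ on compact sets. The inverse function theorem, applied to the time-two map, gives $2$-periodic solutions with $z_\pm=o(1)$ and $\dot z_\pm=o(1)$.

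Fix disjoint coordinate balls around $o_\pm$, contained in $\{P<1\}$, on which (3.1) holds. Let $\chi$ be supported in these balls and equal to $1$ on smaller concentric balls $B_\pm$. Define
$$G^g(t,z)=G\big(z-\chi(z)z_\pm(t)\big)$$
in the larger balls, and $G^g=G$ elsewhere. We consider three regions.

*On $B_\pm$.* With $w=z-z_\pm(t)$,
$$\dot G^g=dG(w)\big[X^g_t(z_\pm+w)-X^g_t(z_\pm)\big].$$
By the mean value theorem, the vector in brackets differs from $X(w)$ by $o(1)|w|$. Since $dG(w)=O(|w|)$, (3.1) gives
$$\dot G^g\ge(c-o(1))|w|^2 .$$

*On $\{P\le1\}\setminus(B_+\cup B_-)$.* This set is compact, and $\dot G$ has a positive minimum on it. Here $\dot G^g=\dot G+o(1)$.

*On $\{P\ge1\}$.* Cover $S^n$ by finitely many relatively compact charts. The function $Q$ has bounded gradient, and $G$ is built from $Q$ and from momenta of smooth vector fields. Hence
$$|\partial_yG|\le CP,\qquad|\partial_pG|\le C .$$
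The expression $p(W)+\sqrt{\mu^2N^2+|p|_h^2}$ is homogeneous of degree one in $(\mu,p)$. On the unit sphere in these variables it depends smoothly on the coefficients of the metric. Taking $\mu=1$, we get
$$|\partial_p(H^g-H)|=o(1),\qquad|\partial_y(H^g-H)|=o(1)P .$$
Therefore $dG[X^g_t-X]=o(1)P$. On the other hand,
$$dG[X]\ge\frac{P^2}{4(2+P)}\ge\frac P{12}.$$
This proves (b) and completes the proof of (a). $\square$

**Proof of Theorem 1.2.** Take a $C^2$-neighbourhood of $g_0$ in which Lemma 2.1 and Proposition 3.1 apply. Item 1 is Lemma 2.1.

A closed timelike geodesic, traversed twice, gives a solution of $X^g$ whose period is an even integer. The integral of $\dot G^g$ over a period vanishes, so by (a) the solution is $z_+$ or $z_-$. Conversely, $z_+$ and $z_-$ project to closed timelike geodesics, which are distinct because they stay near different poles. This proves item 2.

Suppose that $\gamma$ is a periodic lightlike geodesic. Lift it to $\mathbb R\times S^n$, and let $(y(t),p(t))$ be its position and the spatial part of $g(\dot\gamma,\cdot)$. Then $p$ never vanishes, and $(y,p)$ has an even period $T$.

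Perturb the initial velocity to obtain timelike geodesics $\gamma_j\to\gamma$ with $g(\dot\gamma_j,\dot\gamma_j)=-\mu_j^2\to0$. The corresponding data $(y_j,p_j)$ converge to $(y,p)$ uniformly on $[0,T]$, and $(y_j,p_j/\mu_j)$ is a solution of $X^g$. For large $j$, (b) gives
$$\Big[\mu_j\,G(y_j,p_j/\mu_j)\Big]_0^T\ \ge\ \frac1{24}\int_0^TP(y_j,p_j)\,dt .\tag{3.2}$$
Now
$$\mu\, Q(q/\mu)=-\frac{\langle Aq,q\rangle}{\sqrt{\mu^2+|q|^2}}$$
converges uniformly, as $\mu\to0$, to a continuous function of $q$. By the periodicity of $(y,p)$, the left side of (3.2) tends to zero. The right side has a positive limit, a contradiction. $\square$

## 4. Existence of maximizers and a limit process

In this section $(M,g)$ is any class A spacetime. We use broken geodesics, as in [Mi, U]. Their length is not smooth when an edge becomes lightlike. We therefore solve an approximate problem which keeps the curves strictly timelike, and then pass to the limit. A timelike approximation of this type, with a constraint in place of our penalty term, is used for light rays in [GMP].

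Fix an auxiliary Riemannian metric on $M$. By compactness, $d\theta(v)\ge c|v|$ for future pointing causal vectors $v$. So, for a large integer $m$, all causal curves issuing from a given point along which $\theta$ increases by at most $1/m$ lie in one small convex normal neighbourhood. Fix such an $m\ge3$, and put $\Sigma_i=\theta^{-1}(i/m)$.

For $x\in\Sigma_i$ and $y\in\Sigma_{i+1}$, write $x\prec y$ if there is a timelike curve from $x$ to $y$ along which $\theta$ increases by $1/m$. Causality theory in convex neighbourhoods [ON, Chapters 5 and 14] gives the following facts.

- The relation $\prec$ is open.
- If $x\prec y$, the longest such curve is the short geodesic $\gamma_{xy}:[0,1]\to M$, which is timelike. We denote its length by $d(x,y)$, and we may assume $d\le1$.
- The geodesic $\gamma_{xy}$ depends smoothly on $(x,y)$ near the closure of the relation. On the boundary of the relation it is lightlike.

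By compactness, the initial and final velocities of $\gamma_{xy}$ are bounded and bounded away from zero.

For $k\ge1$ set
$$U_k=\big\{(x_i)_{i\in\mathbb Z/km\mathbb Z}\ :\ x_i\in\Sigma_i,\ x_i\prec x_{i+1}\big\},$$
$$d_i=d(x_i,x_{i+1}),\qquad L=\sum_i d_i .$$
Thus $U_k$ is an open subset of a closed manifold, and its points are closed timelike polygons of degree $k$.

A closed timelike curve of degree $k$, starting on $\Sigma_0$, has an inscribed polygon in $U_k$ which is at least as long. Replacing growing subarcs by geodesics gives a homotopy from the curve to the polygon, which is continuous in families.

The main result of this section is the following.

**Proposition 4.1.** *Let $V$ be a nonempty union of components of $U_k$.*

*(a) The function $L$ attains a maximum $b$ on $V$. Its critical points are exactly the unbroken closed timelike geodesics in $V$.*

*(b) Let $0<a<b$. Suppose that $L$ has finitely many critical points in $V\cap\{L\ge a\}$, all at level $b$. Then every continuous map $S^j\to V\cap\{L>a\}$, $j\ge1$, is null-homotopic in $V$.*

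Part (a) is essentially the existence theorem of [Ti, Ga]. For the proof we introduce
$$L_\epsilon=L+\epsilon\sum_i\log d_i,\qquad\epsilon\ge0 .$$
We have $L_\epsilon\le L$. For $\epsilon>0$, the superlevel sets of $L_\epsilon$ are compact subsets of $U_k$.

Let $u_i^-$ and $u_i^+$ be the initial and final unit tangents of the $i$-th edge. Denote by $^\top$ the orthogonal projection onto the fibres of $\theta$. By the first variation formula, a polygon is critical for $L_\epsilon$ if and only if
$$\Big(1+\frac{\epsilon}{d_{i-1}}\Big)(u_{i-1}^+)^\top=\Big(1+\frac{\epsilon}{d_i}\Big)(u_i^-)^\top\qquad\text{for all } i.\tag{4.1}$$
A future pointing unit timelike vector is determined by its projection, through
$$u=u^\top+\sqrt{1+g(u^\top,u^\top)}\;\mathbf n,\tag{4.2}$$
where $\mathbf n$ is the future unit normal of the fibres. For $\epsilon=0$, condition (4.1) therefore says that the polygon has no corners.

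**Lemma 4.2.** *Let $\epsilon_l\to0$, and let $x^l$ be a critical point of $L_{\epsilon_l}$ with $L(x^l)\ge a>0$. Then a subsequence converges in $U_k$ to a critical point of $L$.*

**Proof.** After passing to a subsequence, there is an index $i$ with $d_i\ge a/(km)$ for all $l$. Then $u_i^+$ and $1+\epsilon_l/d_i$ are bounded.

The factors in (4.1) are at least $1$, so $(u_{i+1}^-)^\top$ is bounded. By (4.2), $u_{i+1}^-$ is bounded. The initial velocity $d_{i+1}u_{i+1}^-$ of the next edge is bounded away from zero, and hence so is $d_{i+1}$.

After $km$ steps, all the edge lengths are bounded away from zero. The sequence thus stays in a compact subset of $U_k$, on which $L_{\epsilon_l}\to L$ in $C^1$. $\square$

**Proof of Proposition 4.1.** Let $x_\epsilon$ maximize $L_\epsilon$ on $V$. For every $x\in V$,
$$L(x_\epsilon)\ge L_\epsilon(x_\epsilon)\ge L_\epsilon(x)\longrightarrow L(x)\qquad\text{as }\epsilon\to0 .$$
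By Lemma 4.2, a subsequence of $x_\epsilon$ converges to a maximum point of $L$ on $V$. This proves (a).

For (b), let $O\subset V$ be a union of disjoint closed balls centred at the maximum points. Choose $b'\in\,]a,b[$ with $b'>\max_{\partial O}L$.

By Lemma 4.2, for small $\epsilon$ every critical point of $L_\epsilon$ in $V\cap\{L_\epsilon\ge a\}$ lies in the interior of $O$ and satisfies $L_\epsilon>b'$. The gradient flow of $L_\epsilon$ therefore deforms $V\cap\{L_\epsilon\ge a\}$ into $V\cap\{L_\epsilon\ge b'\}$.

The latter set is compact and does not meet $\partial O$. If it had points outside $O$, the maximum of $L_\epsilon$ over those points would give a critical point outside $O$. So it is contained in $O$.

For small $\epsilon$, the given sphere lies in $\{L_\epsilon\ge a\}$. Being connected, it is deformed into a single ball. $\square$

## 5. The multiplicity results

**Proof of Theorem 1.3.** Put $\Pi=\pi_1(\Sigma)$, so that $\pi_1(M)=\Pi\rtimes\mathbb Z$. Since $\Pi$ is finitely generated, it has a proper characteristic subgroup $\Pi_0$ of finite index. Let $l$ be the order of the automorphism of $\Pi/\Pi_0$ induced by the monodromy. We obtain a homomorphism
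$$f:\pi_1(M)\longrightarrow F=(\Pi/\Pi_0)\rtimes(\mathbb Z/l\mathbb Z)$$
to a finite group, and an element $\alpha\in\Pi$ with $f(\alpha)\ne1$.

Suppose that there are only finitely many prime closed timelike geodesics $c_i$, of degrees $k_i$. Put $K=|F|\prod_ik_i$. Consider the finite connected covering of $M$ associated with the kernel of $(f,\ \deg \bmod K)$.

This covering is totally vicious, because some iterate of each closed timelike curve lifts to a closed curve. Any two of its points are therefore joined by a timelike curve. Projecting to $M$, we obtain a timelike loop $z$, based on $\Sigma$, with
$$f([z])=f(\alpha),\qquad k:=\deg z\equiv0\pmod K .$$

By Proposition 4.1(a), $z$ is freely homotopic to a closed timelike geodesic. This geodesic must be $c_i^{\,k/k_i}$ for some $i$. The exponent is a multiple of $|F|$, so its class has trivial image in $F$. This contradicts $f(\alpha)\neq1$. $\square$

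**Proof of Corollary 1.4.** The fundamental groups of closed manifolds of dimension at most three are residually finite. In dimension three this follows from [He] and Perelman's geometrization theorem (see [AFW]).

So, if there are finitely many closed timelike geodesics, Theorem 1.3 forces $\Sigma$ to be simply connected. Then $\Sigma$ is $S^2$ or, by the Poincaré conjecture, $S^3$.

Conversely, every diffeomorphism of $S^2$ or $S^3$ is isotopic to the identity or to a reflection [Sm, Ce]. Hence Theorem 1.2 covers all the bundles in the statement. $\square$

**Proof of Theorem 1.5.** Orient time by $\partial_t$. The spacetime is of class A, with $\theta=t$. We identify a closed timelike curve of degree $k$ with a map $\mathbb R/k\mathbb Z\to\Sigma$. The constant maps are timelike.

If $\Sigma$ is simply connected, put $V_k=U_k$. Otherwise, let $V_k$ be the component of $U_k$ containing the polygons inscribed in the constant maps. In both cases, iteration sends $V_k$ into $V_{jk}$.

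Suppose that there are finitely many closed timelike geodesics. Then $L$ has finitely many critical points in each $V_k$. Moreover, the ratio $L/k$ takes finitely many values on the critical points of all the $V_k$ together, because it is unchanged by iteration.

Let $\lambda$ be the largest of these values, attained at $c\in V_{k_0}$. Choose $\delta\in\,]0,\lambda[$ such that all the other values are smaller than $\lambda-\delta$. For every multiple $k$ of $k_0$, Proposition 4.1 shows that
$$\text{every map } S^j\to V_k\cap\{L>k(\lambda-\delta)\},\ j\ge1,\text{ is null-homotopic in }V_k.\tag{5.1}$$
We shall contradict (5.1) by constructing essential spheres on which $L\ge k\lambda-C$, with $C$ independent of $k$.

*Case 1: $\Sigma$ is simply connected.* We follow the idea of [BH]. By the Hurewicz theorem, $\pi_{j+1}(\Sigma)\ne0$ for some $j\ge1$. Represent a nonzero element by a smooth family of loops
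$$\alpha_w:[0,1]\to\Sigma,\qquad w\in S^j,$$
based at $c(0)$.

Since $\partial_t$ is timelike, so is every sufficiently slow motion in $\Sigma$. Fix a multiple $T$ of $k_0$ so large that all the curves $t\mapsto\alpha_w(t/T)$ are timelike. For a multiple $k>T$ of $k_0$, set
$$z_w(t)=\begin{cases}\alpha_w(t/T),&0\le t\le T,\\ c(t),&T\le t\le k.\end{cases}$$
The inscribed polygons satisfy $L\ge k\lambda-T\lambda$.

Since $c$ is contractible in $\Sigma$, the family $z_w$ is homotopic to $\alpha_w$ in the free loop space $\Lambda\Sigma$. The evaluation fibration $\Lambda\Sigma\to\Sigma$ has a section, so $\pi_j(\Omega\Sigma)\to\pi_j(\Lambda\Sigma)$ is injective. The family is therefore essential. For large $k$ this contradicts (5.1).

*Case 2: $\Sigma$ is not simply connected.* Join $c$ in $V_{k_0}$ to the polygon of a constant map. Move the constant around a noncontractible loop of $\Sigma$, and return to $c$ along the same path. After smoothing, this gives a loop in $V_{k_0}$, that is, a piecewise smooth map
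$$\Phi:(\mathbb R/\mathbb Z)\times(\mathbb R/k_0\mathbb Z)\to\Sigma .$$
Each $\Phi(w,\cdot)$ is timelike, $\Phi(0,\cdot)=c$, and the loop $\Phi(\cdot,0)$ is noncontractible. By compactness there is $\nu>0$ such that $t\mapsto\Phi(u(t),t)$ is timelike whenever $|\dot u|\le\nu$.

We apply this deformation to a bounded portion of a long curve at a time, as in Bangert's homotopy [Ba]. For a multiple $k$ of $k_0$ and $0\le w\le1+\nu k/2$, put
$$u_w(t)=\min\big\{1,\ \max\{0,\ w-\nu\operatorname{dist}(t,k\mathbb Z)\}\big\},\qquad z_w(t)=\Phi(u_w(t),t).$$
These are closed timelike curves of degree $k$. At both ends of the parameter interval, $z_w$ is the iterate of $c$. The inscribed polygons thus form a loop in $V_k$. This loop is essential, because its vertex $z_w(0)$ traverses $\Phi(\cdot,0)$.

Each $z_w$ agrees with $c$ outside time intervals of total length at most $2/\nu$. Consequently $L\ge k\lambda-C$ along the loop, with $C$ independent of $k$. For large $k$ this again contradicts (5.1). $\square$

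**Remark 5.1.** Case 1 uses a family of timelike loops of bounded duration which sweeps out an essential sphere. In the example of Section 2, the integral curves of $W$ do cross the sphere from the cap $B$ back to $B$. However, their crossing time tends to infinity as they approach the stable manifold of the saddle, so they do not form such a family.
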